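\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newcommand{\g}{\gamma}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\begin{center}
{\LARGE Gravity from an unconstrained fermionic condensate}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A de Sitter gauge theory reduces to Einstein-Cartan gravity when a multiplet of Dirac spinors forms a homogeneous and isotropic condensate. This condensate has so far been imposed with Lagrange multipliers. We show that neither multipliers nor a potential are needed. For any polynomial action in the connection and the vector current of $N$ anticommuting spinors, we convert the lattice fermion integral exactly into an integral over the current. It follows that the condensate is isotropic and that there is no symmetric phase. In the continuum limit of the large $N$ field equations, the Bianchi identity makes the condensate homogeneous. What remains is exactly the Einstein-Cartan system, with one condition that fixes the volume element. Additional spinors obey the Dirac equation. In the simplest model the tetrad cannot degenerate, Newton's constant is positive, and de Sitter space is the smooth closed Euclidean solution of greatest weight.
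\end{abstract}

\section{Introduction}

The tetrad and the spin connection can be combined into a single $Spin(4,1)$ connection \cite{MM}. Gravity is then recovered when a vector of constant length selects a Lorentz subgroup \cite{SW}. Randono \cite{Randono} showed that this vector can be the current $J^A$ of a multiplet $\Psi$ of Dirac spinors. His action is
\begin{equation}
S=\sigma\int_M DD\bar\Psi\wedge DD\Psi+\alpha\,(c_1^2-J_AJ^A)+\beta\,\big(c_2^2-(\bar\Psi\Psi)^2\big)+\zeta_{AB}\,\bar\Psi\g^{AB}\Psi\,. \label{Randono}
\end{equation}
The multipliers $\alpha$, $\beta$ and $\zeta_{AB}$ make the spinor bilinears non-zero, homogeneous and isotropic, and the other field equations are then locally those of Einstein-Cartan gravity. He left open how the condensate could form by itself, why it should be the preferred state, and how Dirac matter would appear.

The multipliers are also a problem of principle. For anticommuting spinors $J_AJ^A$ is nilpotent, so $J_AJ^A=c_1^2\neq0$ has no solution. The constraint can only refer to expectation values, and these have to be computed.

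Other work has removed the multipliers by making the vector an elementary Higgs field. Wilczek \cite{Wilczek} postulated a preferred volume form and two potentials, one for the length of the vector and one for the determinant of the tetrad. Westman and Z\l o\'snik \cite{WZ} studied the general polynomial action. There the length is generically an extra scalar, and general relativity is recovered where that scalar is frozen. Pre-geometric gravity \cite{ACMM} likewise starts from an elementary field with a chosen potential, and carries a third degree of freedom \cite{Ham}. On the fermionic side, lattice spinor gravity \cite{Diakonov,Wetterich,VD} builds the tetrad from spinors, with the Lorentz group as gauge group. Its condensates were studied in a mean field approximation in two dimensions, and Einstein gravity was expected at a phase transition \cite{VD}. The recent calculation \cite{MMOUY} induces gravitational terms from a spinor loop around a chosen background tetrad. To our knowledge, none of this work derives the condensate of \cite{Randono}.

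In this article we derive it. The mechanism is the exclusion principle: the fermion integral vanishes unless every spinor mode is used exactly once, and this acts on the current as a logarithmic potential. We obtain the non-vanishing and the isotropy of the condensate from identities valid for every $N$, and its homogeneity from the large $N$ field equations. The outcome is Einstein-Cartan gravity with no extra scalar, and the couplings need no tuning.

Three ideas are borrowed. Our fermion integral is a special case of bosonization \cite{KS,LSZ}. The counting of modes is the ``non-compressibility'' of fermions noted in \cite{VD}. The use of the Bianchi identity to produce an integration constant comes from unimodular gravity \cite{Wilczek,LV}. What is new is that together they make the constraints in (\ref{Randono}) unnecessary. The limits of the derivation are collected in the last section.

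\section{The model}

Let $M$ be a connected oriented four-manifold. The gauge group is $Spin(4,1)$, or $Spin(5)$ in Euclidean signature. Indices $A,B,\dots$ run from $0$ to $4$ and $I,J,\dots$ from $0$ to $3$. We set $\g^A=(\g^I,\g_5)$, $\g^{AB}=\g^{[A}\g^{B]}$ and $\epsilon_{01234}=1$, and we leave wedge products implicit. The fields are a connection $A^{AB}$ with curvature $F^{AB}$ and a multiplet $\Psi$ of $N$ anticommuting Dirac spinors. The order parameter is\footnote{In Lorentzian signature $\bar\psi=\psi^\dagger\g^0$, and conjugation reverses the order of factors. Thus $V^A$ and $i\bar\psi\psi$ are real. In the fermion integral $\psi$ and $\bar\psi$ are independent.}
\begin{equation}
V^A=\frac1N\,\bar\Psi\g^A\Psi\,,\qquad V^2\equiv V_AV^A\,.
\end{equation}
The action is $S=N\int_M\LL$. Here $\LL$ is \emph{any} gauge invariant four-form that is a polynomial in $V$, $DV$ and $F$, with real coefficients independent of $N$. This is the family of \cite{WZ}, with the Higgs field replaced by a bilinear. Two examples will recur:
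\begin{align}
\LL_\sigma&=\sigma\,\epsilon_{ABCDE}\,V^AF^{BC}F^{DE}\,,\label{Lsigma}\\
\LL_{\kappa\lambda}&=\epsilon_{ABCDE}\,V^ADV^BDV^C\big(\kappa\,F^{DE}+\lambda\,DV^DDV^E\big)\,.\label{Lkappa}
\end{align}
Up to normalization, the first is (\ref{Randono}) without the multipliers and without the term $\bar\Psi\Psi\,F_{AB}F^{AB}$, which is topological in \cite{Randono}. The second combines terms used by Wilczek \cite{Wilczek} and Pagels \cite{Pagels}.

To define the quantum theory we place the spinors on the $\VV$ sites of a finite lattice and parallel transporters $U$ on its links. In a coordinate patch with a cubic lattice of spacing $a$, we substitute
\begin{equation}
D_\mu V\to\frac{U_{x,x+\mu}V_{x+\mu}-V_x}{a}\,,\qquad F_{\mu\nu}\to\frac{P_{\mu\nu}-P_{\mu\nu}^{-1}}{2a^2}\,,\label{lattice}
\end{equation}
where $P_{\mu\nu}$ is the plaquette. Simplicial analogues are given in \cite{VD}. The integral of $\LL$ becomes a gauge invariant polynomial $s(U,V)$, from which $a$ cancels. We allow a four-fermion term $\frac g2\sum_xV_x^2$ to be included in $s$, with $g\ge0$, but the mechanism works at $g=0$. The partition function is
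\begin{equation}
Z=\int dU\,d\Psi\;e^{Ns(U,V)}\,.
\end{equation}
We take the group to be $Spin(5)$ here, so that $Z$ is finite. As for any fermion loop with a cutoff, the Lorentzian effective action is defined by continuing the Euclidean one.

\subsection{Integrating out the spinors}

Besides $V^A$, the Fierz decomposition of $\psi_i\bar\psi_i$ contains $\Sigma=\bar\Psi\Psi/N$ and $B^{AB}=\bar\Psi\g^{AB}\Psi/N$. The integral over the spinors at one site is given by the following identities, which are proved in Appendix \ref{AppA}.

\begin{result}\label{R1}
For every $N\geq1$ and every entire function $f$,
\begin{equation}
\int d\Psi\,f(V)=C_N\oint\frac{dz}{2\pi i\,z}\,z^{-4N}\int_{S^4}dn\,f(zn)\,,\label{boson}
\end{equation}
where $C_N>0$ and $dn$ is the normalized measure on unit vectors. Moreover
\begin{gather}
\int d\Psi\,\Sigma\,f=0\,,\qquad \int d\Psi\,B^{AB}f=0\,,\label{iso1}\\
-\int d\Psi\,\Sigma^2f=\frac14\int d\Psi\,B_{AB}B^{AB}f=\frac1{4N+3}\int d\Psi\,V^2f\,.\label{iso2}
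\end{gather}
\end{result}

These identities may be applied at each site with the links and the other sites held fixed, so they hold for every action in our family. In a gauge where $V^A$ points along the fourth axis, the Lorentz vector current is $V^I=0$, and the axial and tensor currents are $B^{I4}$ and $B^{IJ}$. Equation (\ref{iso1}) is therefore the isotropy condition of \cite{Randono}, with $c_2=0$. Equation (\ref{iso2}) shows that the fluctuations about it are suppressed by $1/N$.

Since $z^2=V^2$ on the contour, (\ref{boson}) turns $Z$ exactly into an integral of $e^{N\Gamma}$ over bosonic variables, with
\begin{equation}
\Gamma(U,V)=s(U,V)-2\sum_x\log V_x^2\,.\label{Gammalat}
\end{equation}
The measure is independent of $N$ up to normalization, so large $N$ is the classical limit of $\Gamma$.

\subsection{Formation of the condensate}

We now show that the logarithm forces the current to condense. Write $K_x=\partial s/\partial V_x$, and let $\nabla$ be an invariant derivative with respect to one link.

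\begin{result}\label{R2}
Whenever $Z\neq0$, we have $\langle V_x\cdot K_x\rangle=4$ at every site. If the correlation functions converge along a sequence $N\to\infty$, then the equations
\begin{equation}
V_x\cdot K_x=4\,,\qquad V_x^{[A}K_x^{B]}=0\,,\qquad\nabla s=0\label{latticeEOM}
\end{equation}
hold inside every limiting correlation function. They imply $V_x^2\neq0$, and they are equivalent to the stationarity of $\Gamma$.
\end{result}

To see this, note that (\ref{boson}) selects the terms of degree $4N$ in $V_x$ and is invariant under rotations of $V_x$. The Haar measure is invariant under $\nabla$. Applying these three facts to $fe^{Ns}$, for any polynomial $f$, gives
\begin{align}
\langle f\,(V_x\cdot K_x-4)\rangle&=-\tfrac1N\langle V_x\cdot\partial_xf\rangle\,,\nonumber\\
\langle f\,V_x^{[A}K_x^{B]}\rangle&=-\tfrac1N\langle V_x^{[A}\partial_x^{B]}f\rangle\,,\\
\langle f\,\nabla s\rangle&=-\tfrac1N\langle\nabla f\rangle\,.\nonumber
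\end{align}
Setting $f=1$ proves the first claim, and $N\to\infty$ proves the second. The first two equations of (\ref{latticeEOM}) say that $K_x=bV_x$ for some number $b$ with $bV_x^2=4$. Hence $V_x^2\ne0$ and $K_x=4V_x/V_x^2$, which is $\partial\Gamma/\partial V_x=0$.

The polynomial $V_x\cdot K_x$ is gauge invariant and vanishes at $V=0$, yet its expectation value is $4$ for all couplings, volumes and $N$. There is consequently no symmetric phase.

The hypotheses of Result \ref{R2} can be checked directly in two cases. The first is the action (\ref{Lsigma}) with $g=0$. Here $s=\sum_xV_x\cdot X_x$, where $X_x(U)$ is the lattice version of $\sigma\epsilon FF$, and we assume that no $X_x$ vanishes identically. By (\ref{gen}) below, the fermion integral equals $\prod_x(X_x^2)^{2N}$. This defines a probability measure on the links, so $Z>0$. Differentiating twice with respect to $X_x$ gives
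\begin{equation}
\langle V_x^2\rangle=\frac{4(4N+3)}{N}\Big\langle\frac1{X_x^2}\Big\rangle\ \ge\ \frac{16}{\max_UX_x^2}\,.
\end{equation}
The right side is positive and independent of $N$ and of the volume. Thus $\langle J^2\rangle$ is at least of order $N^2$ when the multipliers are simply deleted.

The second case is an arbitrary $\LL$ on a fixed lattice, with $g>0$ and sufficiently small gravitational couplings. We show in Appendix \ref{AppB} that $Z>0$ for large $N$, and that the correlation functions converge along subsequences to averages over real solutions of (\ref{latticeEOM}).

\subsection{The field equations on the condensate}

Let $\rho$ be the four-form that gives the density of sites, equal to $d^4x/a^4$ in the patch above. On smooth fields the substitutions (\ref{lattice}) are accurate to $O(a)$, and so are their variations along smooth test fields. Hence (\ref{Gammalat}) and its first variation are Riemann sums for those of
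\begin{equation}
\Gamma=\int_M\LL+\rho\,W(V^2)\,,\qquad W(y)=\frac g2\,y-2\log|y|\,.\label{Gamma}
\end{equation}
We take $a\to0$ with the couplings in $\LL$ proportional to $a^{-4}$, so that both terms survive. If $\LL$ is homogeneous in $V$ and $g=0$, this is only a rescaling of $\Psi$. Any smooth $C^2$ limit of lattice solutions with $V^2\neq0$ is then a stationary point of (\ref{Gamma}).

From now on we work with (\ref{Gamma}), in either signature. We also let $\LL$ contain further spinors $\chi$ and their covariant derivatives. Their number does not grow with $N$, and they are varied like the connection.

For spacelike $V$ we choose the gauge $V^A=\phi\,\delta^A_4$ with $\phi>0$, and write $A^{IJ}=\omega^{IJ}$ and $A^{I4}=\theta^I$. With $R^{IJ}$ the curvature of $\omega$ and $T^I=D_\omega\theta^I$,
\begin{equation}
DV^I=\phi\,\theta^I,\quad DV^4=d\phi,\quad F^{IJ}=R^{IJ}-\theta^I\theta^J,\quad F^{I4}=T^I.\label{split}
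\end{equation}
Suppose for the moment that $\phi$ is constant. The gravitational part of $\LL$ is then a Lorentz invariant polynomial in $\theta$, $T$ and $R$. There are six such four-forms, and three combinations of them are the Euler, Pontryagin and Nieh-Yan densities. Dropping these leaves
\begin{equation}
\LL_{EC}=b_1\,\epsilon_{IJKL}\theta^I\theta^JR^{KL}+b_2\,\theta_I\theta_JR^{IJ}+b_3\,\epsilon_{IJKL}\theta^I\theta^J\theta^K\theta^L+\LL_\chi\,,\label{EC}
\end{equation}
where the $b_k$ are polynomials in $\phi$. For $b_1\neq0$ this is the Einstein-Cartan Lagrangian with a cosmological constant and an Immirzi term \cite{Holst}.

Finally, define a four-form $\EE$ by $\delta\int\LL=\int f\,\EE$ under $\delta V=fV$. Our main result is that the constancy of $\phi$ need not be assumed.

\begin{result}\label{R3}
For every $\LL$ in the family, $V^2$ is constant on each smooth stationary point of (\ref{Gamma}). A configuration with spacelike $V$ is stationary if and only if
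\begin{enumerate}
\item[(i)] $\phi$ is constant,
\item[(ii)] $(\theta,\omega,\chi)$ solves the field equations of (\ref{EC}) for that value of $\phi$, and
\item[(iii)] $\EE=(4-g\phi^2)\,\rho$.
\end{enumerate}
\end{result}

To prove this, take a compactly supported vector field $\xi$ and vary all the fields by
\begin{equation}
\delta A=\iota_\xi F\,,\qquad\delta V=\iota_\xi DV\,,\qquad\delta\chi=\iota_\xi D\chi\,.
\end{equation}
By the Bianchi and Ricci identities, $F$, $DV$ and $D\chi$ change by $D\iota_\xi+\iota_\xi D$ acting on them. As $\LL$ is gauge invariant, $\delta\LL=d\,\iota_\xi\LL$. The form $\rho$ is not varied, so
\begin{equation}
\delta\Gamma=\int_M\rho\;\xi^\mu\partial_\mu W(V^2)\,.
\end{equation}
At a stationary point this vanishes for all $\xi$, and $W(V^2)$ is constant. The level sets of $W$ are finite and $M$ is connected, so $V^2$ is constant. This gives (i).

Next vary $A$ and $\chi$ at fixed $V$. The term $\rho W$ does not contribute, and $\phi$ keeps its constant value, so the resulting equations are precisely (ii).

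It remains to vary $V$. A variation orthogonal to $V$ is produced by the gauge transformation with parameter $2\,\delta V^{[A}V^{B]}/V^2$. Since $\Gamma$ is gauge invariant, the corresponding equations follow from (ii). The parallel variation $\delta V=fV$ gives (iii). We have now used all variations, so (i)--(iii) are also sufficient.

Condition (iii) is the gap equation. When $g\phi^2\ne4$, it only fixes coordinates wherever $\EE\neq0$. Indeed, take any solution of (i) and (ii), and write $\EE/(4-g\phi^2)=r(x)\,d^4x$ near a point where $r\neq0$. Choose coordinates $y$ in which $\rho=d^4y$. The map
\begin{equation}
y^0=\int^{x^0}r\,dx^0\,,\qquad y^i=x^i\quad(i=1,2,3)
\end{equation}
is a local diffeomorphism, and it carries the solution to one that also obeys (iii). On a closed manifold we can use Moser's theorem \cite{Moser}, by which two positive volume forms with equal integrals are related by a diffeomorphism. If $r>0$ everywhere, the whole content of (iii) is then the single equation $\int\EE=(4-g\phi^2)\VV$.

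We conclude that every solution with spacelike $V$ solves the Einstein-Cartan equations exactly, and that every Einstein-Cartan solution with $\EE\ne0$ arises locally. The length of the condensate is an integration constant and does not propagate. This includes the actions which have a scalar mode or propagating torsion when $V$ is elementary \cite{WZ}. Solutions with timelike $V$ describe Riemannian geometries, and they form a separate sector because $V^2$ cannot change sign.

For the action (\ref{Lsigma}), $\EE=\LL_\sigma$ is proportional on shell to the square of the Weyl tensor, the same quantity that fixes the multiplier $\alpha$ in \cite{Randono}. De Sitter space has $\EE=0$ and so lies on the branch $g\phi^2=4$. The action (\ref{Lkappa}) needs no such special branch, as we show next.

\subsection{Spinorial matter and the gap equation}

Set $g=0$ and $\kappa>0$, and add to (\ref{Lkappa}) a polynomial Dirac term of the type used in \cite{Pagels,WZmatter}:
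\begin{equation}
\LL_\chi=-\epsilon_{ABCDE}V^ADV^BDV^CDV^D\Big[\frac i2\big(\bar\chi\g^ED\chi-D\bar\chi\,\g^E\chi\big)+\frac{i\mu}4DV^E\bar\chi\chi\Big].\label{Dirac}
\end{equation}
The total action contains only spinors and the connection. Let $\vol=\theta^0\theta^1\theta^2\theta^3$, so that $\epsilon_{IJKL}\theta^I\theta^J\theta^K\theta^M=6\,\delta^M_L\vol$. The factor $\epsilon_{ABCDE}V^A$ removes every $d\phi$. The extra piece in $D\chi=D_\omega\chi+\frac12\theta^I\g_I\g_5\chi$ contributes a term proportional to $[\g^L,\g_L]=0$. Hence, for arbitrary $\phi(x)$, the Lagrangian is the sum of
\begin{align}
\LL_R&=\kappa\phi^3\,\epsilon_{IJKL}\theta^I\theta^JR^{KL}\,,\qquad \LL_\Lambda=-24\phi^3(\kappa-\lambda\phi^2)\,\vol\,,\nonumber\\
\LL_k&=-\tfrac i2\phi^4\,\epsilon_{IJKL}\theta^I\theta^J\theta^K\big(\bar\chi\g^LD_\omega\chi-D_\omega\bar\chi\,\g^L\chi\big)\,,\\
\LL_m&=-6i\mu\phi^5\,\bar\chi\chi\,\vol\,.\nonumber
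\end{align}
By Result \ref{R3}, $\phi$ is constant on shell. Define the tetrad by $e^I=\ell\theta^I$, where $\ell$ is a unit of length, and rescale $\chi$ by a constant. We obtain the Einstein-Cartan-Dirac equations, with
\begin{equation}
\frac1{16\pi G}=\frac{2N\kappa\phi^3}{\ell^2}\,,\qquad\Lambda=\frac6{\ell^2}\Big(1-\frac{\lambda\phi^2}\kappa\Big)\,,\qquad m=\frac{\mu\phi}\ell\label{constants}
\end{equation}
for a positively oriented tetrad.

The gap equation can be made explicit. Differentiating with respect to $\phi$ gives
\begin{equation}
\EE=3\LL_R+3\LL_\Lambda+48\lambda\phi^5\vol+4\LL_k+5\LL_m\,.
\end{equation}
Stationarity under local rescalings of $\theta$, and under real local rescalings of $\chi$, gives
\begin{equation}
2\LL_R+4\LL_\Lambda+3\LL_k+4\LL_m=0\,,\qquad\LL_k+\LL_m=0\,.
\end{equation}
None of these relations requires an invertible tetrad. They yield $\LL_R=-2\LL_\Lambda-\frac12\LL_m$, and (iii) becomes
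\begin{equation}
\Big[24\phi^3(3\kappa-\lambda\phi^2)+3i\mu\phi^5\bar\chi\chi\Big]\vol=4\rho\,.\label{gap}
\end{equation}
In vacuum, or for massless spinors, the bracket is a constant, which is non-zero unless $\lambda\phi^2=3\kappa$. In that situation \emph{every} solution with invertible tetrad and constants (\ref{constants}) arises locally. For massive spinors the same holds wherever the bracket is non-zero. If $\lambda>0$, the cosmological constant can have either sign, and Minkowski space occurs at $\phi^2=\kappa/\lambda$.

\section{Global features of the condensate}

The constrained model has infinitely many vacua on $\mathbb R\times S^3$, labelled by a winding number $1-q$. For $q\neq0$ their tetrads degenerate on certain surfaces, and nothing in (\ref{Randono}) prefers $q=0$ \cite{Randono}. That model also admits both orientations of the tetrad, and with them both signs of the Einstein-Hilbert term. The gap equation removes these ambiguities.

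\begin{result}\label{R4}
In the model (\ref{Lkappa}), (\ref{Dirac}) with $g=0$, the tetrad of every solution with spacelike $V$ is invertible at every point. If $\lambda\le0<\kappa$ and $\mu=0$, then $G>0$ and $\Lambda>0$.
\end{result}

The first claim holds because the right side of (\ref{gap}) vanishes nowhere. Under the further assumptions the bracket is positive. The tetrad is therefore positively oriented, and the signs can be read from (\ref{constants}).

In particular, the degenerate vacua have no counterpart here. The tetrad identifies the tangent bundle of $M$ with the bundle of vectors orthogonal to $V$.

\subsection{The preferred vacuum}

Consider the simplest model, with $\lambda=g=0$ and no matter, in Euclidean signature. Its one coupling $\kappa$ can be absorbed into the normalization of $\Psi$. We compare the weights $e^{N\Gamma}$ of its solutions.

\begin{result}\label{R5}
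Among all smooth real solutions on closed connected four-manifolds with a given number of sites $\VV=\int\rho$, the round sphere has strictly the greatest weight. On it,
\begin{equation}
\frac{3\pi}{G\Lambda}=\frac43\,N\VV\,.\label{entropy}
\end{equation}
\end{result}

By Results \ref{R3} and \ref{R4}, each solution defines a Riemannian metric $h=\theta_I\otimes\theta^I$ with vanishing torsion and $\mathrm{Ric}=6h$. Let $\Vol$ be its volume. Since $\LL$ is cubic in $\phi$, we have $\EE=3\LL$, and (iii) gives $\int\LL=\frac43\VV$. Integrating (\ref{gap}) gives $18\kappa\phi^3\Vol=\VV$. Therefore
\begin{equation}
\Gamma=\frac43\VV-4\VV\log\phi=\frac43\VV\Big(1+\log\frac{18\kappa\Vol}{\VV}\Big)\,.
\end{equation}
Bishop's theorem \cite{Bishop} says that a closed connected four-manifold with $\mathrm{Ric}\geq6h$ has volume at most $2\pi^2/3$, with equality only for the round sphere of radius $1/\sqrt2$. That sphere is a solution by Moser's theorem, with $\kappa\phi^3=\VV/12\pi^2$. Relative to it, any other solution has weight
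\begin{equation}
\Big(\frac{3\Vol}{2\pi^2}\Big)^{4N\VV/3}<1\,.
\end{equation}
Inserting $\kappa\phi^3=\VV/12\pi^2$ into (\ref{constants}) gives (\ref{entropy}).

Ranking Einstein metrics by their volume is familiar from Euclidean quantum gravity \cite{Hawking}. Here $G\Lambda$ is an output as well. The left side of (\ref{entropy}) is the de Sitter entropy \cite{GH}, and it equals one third of the number $4N\VV$ of pairs of Grassmann variables. For other proposals relating this entropy to fermionic variables or to a gravitational Higgs field, see \cite{BFM,AM}.

\section{Concluding Remarks}

The three properties that were imposed on the condensate in \cite{Randono} all follow from the dynamics. It is non-zero because the fermion integral must be saturated, isotropic because of the Clifford algebra, and homogeneous because of the Bianchi identity. The resulting field equations are those of Einstein-Cartan gravity, with Dirac matter if desired, throughout the polynomial family.

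Results \ref{R1} and \ref{R2} concern the lattice theory itself. Results \ref{R3}--\ref{R5} concern the large $N$ effective action (\ref{Gamma}), with the continuum limit taken on smooth fields and the Lorentzian theory defined by continuation. We have not shown that an exact lattice solution lies near each continuum solution, nor that smooth solutions dominate the lattice integral over rough configurations. The latter question involves the usual conformal factor problem.

The Dirac fields are additional flavours, distinct from those that condense, and actions that depend on $\Sigma$ or $B^{AB}$ are outside our family. Finally, a realistic cosmological constant requires $\phi^2$ to lie very close to $\kappa/\lambda$. The familiar tuning thus remains, as a tuning of an integration constant.

\appendix
\section{Spinor integrals\label{AppA}}

We normalize the integral at one site by $\int d\Psi\,e^{\bar\Psi Q\Psi}=(\det Q)^N$, for any $4\times4$ matrix $Q$. The matrix $\hat K=K_A\g^A$ is traceless and squares to $K^2$, so $\det\hat K=(K^2)^2$. Hence
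\begin{equation}
\int d\Psi\,e^{NK\cdot V}=(K^2)^{2N}\,.\label{gen}
\end{equation}
Expanding in $K$ shows that the functional $f\mapsto\int d\Psi f(V)$ is $O(5)$ invariant, and that it vanishes on homogeneous polynomials of degree other than $4N$. If $f$ has degree $4N$, averaging over $O(5)$ replaces it by $(V^2)^{2N}\int dn\,f(n)$. In five dimensions the Laplacian obeys $\Box(K^2)^k=2k(2k+3)(K^2)^{k-1}$, so
\begin{equation}
C_N\equiv\int d\Psi\,(V^2)^{2N}=N^{-4N}\prod_{k=1}^{2N}2k(2k+3)\,.
\end{equation}
The contour integral in (\ref{boson}) extracts the part of $f$ of degree $4N$, which proves that formula.

For the other identities let $E$ be $1$ or $\g^{AB}$, so that $\Tr(\hat KE)=0$. Differentiating $\det(\hat K+tE)^N$ at $t=0$ gives
\begin{align}
\int d\Psi\,(\bar\Psi E\Psi)\,e^{NK\cdot V}&=0\,,\\
\int d\Psi\,(\bar\Psi E\Psi)^2\,e^{NK\cdot V}&=-N\,\Tr(\hat KE\hat KE)\,(K^2)^{2N-2}\,.\label{second}
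\end{align}
The first equation is (\ref{iso1}) for exponential $f$. Of the twenty ordered pairs $AB$, twelve give matrices that commute with a given $\g^C$ and eight give matrices that anticommute with it. Thus $\g^{AB}\g^C\g_{AB}=-4\g^C$. By (\ref{second}) and (\ref{gen}), inserting $N^2\Sigma^2$, $N^2B_{AB}B^{AB}$ or $N^2V^2$ gives $(K^2)^{2N-1}$ times
\begin{equation}
-4N\,,\qquad16N\,,\qquad4N(4N+3)\,,
\end{equation}
respectively. This is (\ref{iso2}) for exponential $f$. Differentiating with respect to $K$ extends both identities to polynomials, and so to all entire $f$, because the Taylor series terminates.

\section{Existence of the large $N$ limit\label{AppB}}

Fix the lattice and rescale $V$ so that $g=4$. Write $s=2\sum_xV_x^2+\varepsilon s_1(U,V)$, with $s_1$ real on real fields. Putting $z_x=e^{it_x}$ in (\ref{boson}) gives
\begin{equation}
\Gamma=\sum_x\big(2e^{2it_x}-4it_x\big)+\varepsilon\,s_1(U,e^{it}n)\,.
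\end{equation}
The integrand is invariant under $(t_x,n_x)\to(t_x+\pi,-n_x)$, so we may restrict $t$ to the cube $|t_x|\le\pi/2$. At $\varepsilon=0$ the point $t=0$ is a critical point with Hessian $-8$ times the identity, and it is the unique maximum of $\mathrm{Re}\,\Gamma$ on the cube.

For small $\varepsilon$, the implicit function theorem gives a unique nearby critical point $t_*(U,n)=O(\varepsilon)$, uniformly on the compact set of all $(U,n)$. Because $\Gamma$ is real for imaginary $t$, uniqueness implies that $t_*$ is imaginary. So $z_*=e^{it_*}$ and the critical value $\Gamma_*(U,n)$ are real, and the Hessian is real and negative definite.

Now deform the cube by $t\mapsto t+\tau(t)\,t_*$, where the smooth function $\tau$ equals $1$ near the origin and $0$ near the boundary. The integral is unchanged, since the integrand is holomorphic. On the new contour $\mathrm{Re}\,\Gamma$ is a small $C^2$ perturbation of its value at $\varepsilon=0$. Its maximum is therefore still unique and lies at $t_*$. Laplace's method gives
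\begin{equation}
\int d^{\VV}t\;f\,e^{N\Gamma}=N^{-\VV/2}\,e^{N\Gamma_*}\big[w(U,n)\,f(U,z_*n)+O(1/N)\big]\,,
\end{equation}
with $w$ continuous and positive and the error uniform in $(U,n)$.

It follows that $Z>0$ for large $N$. Up to $O(1/N)$, the correlation functions are averages of $f(U,z_*n)$ in the probability measure proportional to $w\,e^{N\Gamma_*}dU\,dn$. By compactness these measures converge along subsequences, and every limit is supported on the maxima of $\Gamma_*$. These maxima are real stationary points of $\Gamma$, with $V_x^2=4/g+O(\varepsilon)$. The allowed range of $\varepsilon$ may depend on the lattice.

\begin{thebibliography}{99}
\bibitem{MM} S. W. MacDowell and F. Mansouri, Phys. Rev. Lett. {\bf 38} (1977) 739.
\bibitem{SW} K. S. Stelle and P. C. West, Phys. Rev. D {\bf 21} (1980) 1466.
\bibitem{Randono} A. Randono, \emph{Gravity from a fermionic condensate of a gauge theory}, arXiv:1005.1294.
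\bibitem{Wilczek} F. Wilczek, \emph{Riemann-Einstein structure from volume and gauge symmetry}, arXiv:hep-th/9801184.
\bibitem{WZ} H. Westman and T. Z\l o\'snik, \emph{Exploring Cartan gravity with dynamical symmetry breaking}, arXiv:1302.1103.
\bibitem{ACMM} A. Addazi, S. Capozziello, A. Marcian\`o and G. Meluccio, \emph{Gravity from pre-geometry}, arXiv:2409.02200.
\bibitem{Ham} A. Addazi et al., \emph{Hamiltonian analysis of pre-geometric gravity}, arXiv:2505.01272; S. Capozziello and G. Meluccio, arXiv:2606.17580.
\bibitem{Diakonov} D. Diakonov, \emph{Towards lattice-regularized quantum gravity}, arXiv:1109.0091.
\bibitem{Wetterich} C. Wetterich, \emph{Lattice spinor gravity}, arXiv:1108.1313.
\bibitem{VD} A. A. Vladimirov and D. Diakonov, \emph{Phase transitions in spinor quantum gravity on a lattice}, arXiv:1208.1254.
\bibitem{MMOUY} Y. Maitiniyazi, S. Matsuzaki, K. Oda, Y. Uchida and M. Yamada, \emph{Emergent Einstein-Cartan gravity from a spinor loop}, arXiv:2609.14627.
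\bibitem{KS} N. Kawamoto and J. Smit, Nucl. Phys. B {\bf 192} (1981) 100.
\bibitem{LSZ} P. Littelmann, H.-J. Sommers and M. R. Zirnbauer, \emph{Superbosonization of invariant random matrix ensembles}, arXiv:0707.2929.
\bibitem{LV} J. J. Lopez-Villarejo, \emph{TransverseDiff gravity is to scalar-tensor as unimodular gravity is to General Relativity}, arXiv:1009.1023.
\bibitem{Pagels} H. R. Pagels, Phys. Rev. D {\bf 29} (1984) 1690.
\bibitem{Holst} S. Holst, Phys. Rev. D {\bf 53} (1996) 5966.
\bibitem{Moser} J. Moser, Trans. Amer. Math. Soc. {\bf 120} (1965) 286.
\bibitem{WZmatter} H. Westman and T. Z\l o\'snik, \emph{Cartan gravity, matter fields, and the gauge principle}, arXiv:1209.5358.
\bibitem{Bishop} R. L. Bishop and R. J. Crittenden, \emph{Geometry of Manifolds}, Academic Press (1964).
\bibitem{Hawking} S. W. Hawking, Nucl. Phys. B {\bf 144} (1978) 349.
\bibitem{GH} G. W. Gibbons and S. W. Hawking, Phys. Rev. D {\bf 15} (1977) 2738.
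\bibitem{BFM} T. Banks, B. Fiol and A. Morisse, \emph{Towards a quantum theory of de Sitter space}, arXiv:hep-th/0609062.
\bibitem{AM} A. Addazi and G. Meluccio, \emph{On the cosmological constant in pre-geometric gravity}, arXiv:2602.16840.
\end{thebibliography}

\end{document}
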